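\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf The Superconformal Index, Giant Gravitons, S-Duality and
Diagonal Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{Li} certain Feynman integrals are compared by turning them into
operators that act by scalars on the components of a multiplicity-free
decomposition. We carry this method over to the matrix integrals that compute
superconformal indices of gauge theories.

D.~Gaiotto and J.~H.~Lee conjectured that the index for $U(N)$ has a ``giant
graviton expansion'', whose $k$-th term is an analytically continued index for
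$U(k)$ \cite{GL}. We prove this conjecture with all fugacities present and with
arbitrary adjoint and fundamental matter. We also prove an analogue for
$Sp(2n)$. A second prediction, S-duality, says that the ${\cal N}=4$ indices
for $SO(2n+1)$ and $Sp(2n)$ agree. We prove this for every $n$ in the
three-parameter Macdonald limit, which contains the flavored Schur index.

Physics serves only as motivation. All outside results used in the proofs are
stated in the text.
\end{abstract}

\section{Introduction}

The superconformal index of a gauge theory is a generating function that counts
supersymmetric states with signs \cite{KMMR}. It does not depend on the
coupling, and it can be written as an integral over the gauge group. Dualities
between physical theories therefore predict identities between integrals.
Such predictions are easy to test on the first terms of a power series.
They are much harder to prove, because the two sides are integrals over
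different groups and no change of variables relates them.

A similar difficulty occurs for the ``magic identities'' between conformal
four-point Feynman integrals. M.~Libine \cite{Li} treats it by attaching an
operator to each integral. These operators respect a multiplicity-free
decomposition, so each of them is a list of scalars, and it remains to compute
and compare the lists. In this article the decomposition is that of the ring of
symmetric functions into the lines spanned by Macdonald polynomials. We apply
the method to two problems.

The first is the {\em giant graviton expansion}. Let
$$
Z_N = \int_{U(N)} \exp\Bigl( \sum_{m\ge1} \frac{f_m}m \,|\Tr g^m|^2 \Bigr)\,dg,
$$
where $f=t+(\text{terms involving other variables})$ and $f_m$ is obtained from
$f$ by raising all variables to the power $m$. Gaiotto and Lee \cite{GL},
following work of R.~Arai and Y.~Imamura \cite{AI}, conjectured that
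\begin{equation} \label{GG-intro}
Z_N = Z_\infty \sum_{k\ge0} t^{kN} \hat Z_k .
\end{equation}
Here $\hat Z_k$ is the same integral over $U(k)$, with $f$ replaced by the
solution $\hat f$ of $(1-f)(1-\hat f)=(1-t)(1-t^{-1})$, and continued from
$|t|>1$ to $|t|<1$. The conjecture has been tested extensively \cite{GL,Im},
and exact formulas are available in special limits \cite{BDF,Ha}.
S.~Murthy \cite{Mu} proved a general expansion of $Z_N/Z_\infty$, but its terms
differ from those of (\ref{GG-intro}) \cite{En}. We know of no earlier proof of
(\ref{GG-intro}) for the full index.

We show that $Z_N$ and $\hat Z_k$ are, up to a simple factor, traces of
integral operators $L_N$ and $\hat L_k$ against one and the same operator.
Both $L_N$ and $\hat L_k$ are diagonal in the basis of Hall-Littlewood
polynomials, and their eigenvalues satisfy
$$
L_N = \frac1{(t;t)_\infty} \sum_{k\ge0} t^{kN} \hat L_k .
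$$
This is Theorem \ref{main-U}, and the conjecture follows from it. On each
eigenvector the identity is just Euler's expansion of an infinite product.
The same idea gives an expansion for $Sp(2n)$ (Theorem \ref{main-Sp}) of the
kind proposed in \cite{FIMMY}.

The second problem is {\em S-duality}: the ${\cal N}=4$ indices of the Langlands
dual groups $SO(2n+1)$ and $Sp(2n)$ should be equal \cite{GPRR,SV}. For $n\le2$
the two Lie algebras are isomorphic. For general $n$ several degenerate cases
are proved in \cite{SV}. The closest earlier work is that of G.~Ren and
M.~Huang \cite{RH}, who use Macdonald and Koornwinder polynomials to test the
three-parameter Macdonald limit in low ranks and low orders. We prove this
limit for all $n$ (Corollary \ref{S-cor}). The new ingredient is a factorization
theorem for averages of Macdonald polynomials over $SO(2n+1)$
(Theorem \ref{main-SO}), a companion of the theorem of E.~Rains and M.~Vazirani
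for $Sp(2n)$ \cite{RV}. We do not prove S-duality for the full four-parameter
index.

Several techniques are borrowed. The use of Macdonald orthogonality to evaluate
indices appears in \cite{Ha}. Contour integrals for powers of the Macdonald
operator are a basic tool of \cite{BC}. Treating $t^n$ as an independent
variable in Koornwinder averages is due to Rains \cite{Ra}.

Section \ref{prelim} fixes notation, and Section \ref{summary} quotes the
results we need from \cite{Ra} and \cite{RV}. In Section \ref{index} we define
the indices and state the main results. The proofs, for unitary, symplectic and
odd orthogonal groups in turn, occupy Section \ref{proofs}.

\section{Preliminaries} \label{prelim}

Our reference for symmetric functions is \cite{Ma}. We write $(a;q)_k$ for the
usual $q$-Pochhammer symbol, with $1/(t;t)_k=0$ for $k<0$. Throughout,
$$
\tau=t^{-1}, \qquad \sigma=\frac{1-t}{1-q}.
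$$

\subsection{Symmetric Functions and Alphabets}

Let $\Lambda$ be the ring of symmetric functions, that is, of polynomials in the
power sums $p_1,p_2,\dots$. An {\em alphabet} $A$ is a choice of values
$p_m[A]$, and $F[A]$ is the resulting value of $F\in\Lambda$. Arithmetic
operations on alphabets are performed on each $p_m$ separately. A function $f$
of the parameters is regarded as the alphabet with $p_m[f]=f_m$. The eigenvalues
of a matrix form an alphabet $Y$, and their inverses form $\bar Y$. We put
$$
\Exp[A]=\exp\sum_{m\ge1}\frac{p_m[A]}m,
$$
and let $S^2A$ and $\wedge^2A$ be the alphabets with power sums
$\frac12(p_m[A]^2+p_{2m}[A])$ and $\frac12(p_m[A]^2-p_{2m}[A])$ respectively.

A partition $\lambda$ is identified with its set of boxes $(i,j)$, where $i$ is
the row. Its length is $\ell(\lambda)$ and its conjugate is $\lambda'$. We write
$\mu^2=(\mu_1,\mu_1,\mu_2,\mu_2,\dots)$.

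\subsection{Macdonald Polynomials and Diagonal Operators}

The Macdonald polynomials $P_\lambda=P_\lambda(q,t)$ form a basis of $\Lambda$.
They are unchanged by $(q,t)\mapsto(q^{-1},t^{-1})$ and satisfy
\begin{equation} \label{cauchy}
\Exp[\sigma XY]=\sum_\lambda b_\lambda P_\lambda[X]P_\lambda[Y],
\qquad
P_\lambda[X+Y]=\sum_{\nu\subset\lambda}P_{\lambda/\nu}[X]P_\nu[Y]
\end{equation}
with nonzero constants $b_\lambda$. They are the eigenvectors of the Macdonald
operator
$$
(\eta F)[X]=\text{constant term in $z$ of }
\Exp[(1-\tau)X/z]\cdot F[X+(q-1)z],
$$
with eigenvalues $1+(t-1)\sum_i(q^{\lambda_i}-1)t^{-i}$. We call an operator
{\em diagonal} if it acts on every $P_\lambda$ by a scalar. For generic $q,t$
the eigenvalues of $\eta$ are distinct, so the diagonal operators are exactly
those that commute with $\eta$.

At $q=0$ the $P_\lambda$ are the Hall-Littlewood polynomials. In that case
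\begin{equation} \label{HL}
\eta P_\lambda=t^{-\ell(\lambda)}P_\lambda, \qquad
b_\lambda\int_{U(N)}\Exp[tY\bar Y]\,P_\lambda[Y]P_\nu[\bar Y]\,dg
=\frac{\delta_{\lambda\nu}}{(t;t)_{N-\ell(\lambda)}}.
\end{equation}
The second formula holds for $|t|<1$ \cite[VI.9]{Ma}. Haar measures always have
mass one.

\subsection{Two Gaussian Functionals}

Put $\Phi^+[A]=\Exp[\sigma S^2A]$ and $\Phi^-[A]=\Exp[\sigma\wedge^2\!A]$.
Define linear functionals $\E^\pm$ on $\Lambda$, acting in the alphabet $X$, by
$\E^\pm\Exp[\sigma XA]=\Phi^\pm[A]$. By (\ref{cauchy}),
\begin{equation} \label{Phi}
\Phi^\pm=\sum_\lambda b_\lambda\,\E^\pm(P_\lambda)\,P_\lambda .
\end{equation}
These are formal Gaussian expectations in the variables $p_m$. The density of
$\E^+$ is $\Exp[-\sigma\wedge^2\!X]$, and that of $\E^-$ is
$\Exp[-\sigma S^2X]$. Since
$\Phi^\pm[A+B]=\Phi^\pm[A]\Phi^\pm[B]\Exp[\sigma AB]$, we have
\begin{equation} \label{shift}
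\E^\pm\bigl(\Exp[\sigma XA]\,F[X]\bigr)=\Phi^\pm[A]\cdot\E^\pm F[X+A].
\end{equation}

\subsection{Averages over Compact Groups}

Let $G$ be $U(N)$, $SO(2n+1)$ or the compact group $Sp(2n)$, and let $Y$ be the
alphabet of eigenvalues of $g\in G$. The adjoint representation gives the
alphabet $\chi_G=Y\bar Y$, $\wedge^2Y$ or $S^2Y$ respectively. Let $d_i$ be the
degrees of the Weyl group: $d_i=i$ for $U(N)$, and $d_i=2i$ in the other two
cases. Put
$$
C_G=\int_G\Exp[(1-\sigma)\chi_G]\,dg, \qquad
\langle F\rangle_G=\frac1{C_G}\int_G\Exp[(1-\sigma)\chi_G]\,F[Y]\,dg .
$$
By Weyl's integration formula, $\langle\,\cdot\,\rangle_G$ is the average over
the maximal torus with density
$\prod_\alpha(z^\alpha;q)_\infty/(tz^\alpha;q)_\infty$. Macdonald's constant
term formula (see \cite{Gu}) gives
\begin{equation} \label{CT}
C_{SO(2n+1)}=C_{Sp(2n)}
=\prod_{i=1}^n\frac{(qt^{2i-1};q)_\infty}{(t^{2i};q)_\infty}.
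\end{equation}

We also need a symmetrization formula. Let $|\tau|<1$, let $H$ be a class
function, and choose any system of positive roots. Then
\begin{equation} \label{sym}
\oint H(z)\prod_{\alpha>0}\frac{1-z^\alpha}{1-\tau z^\alpha}
=\prod_i(1-\tau^{d_i})\int_G\Exp[\tau\chi_G]\,H\,dg,
\end{equation}
where $\oint$ is the average over the torus. To see this, average over the Weyl
group and use the identity
$\sum_w\prod_{\alpha>0}\frac{1-\tau z^{-w\alpha}}{1-z^{-w\alpha}}
=\prod_i\frac{1-\tau^{d_i}}{1-\tau}$ of \cite{Ma2}.

\section{Summary of Results from \cite{Ra} and \cite{RV}} \label{summary}

\subsection{Symplectic Averages}

For a partition $\mu$ put
$$
\rho_\mu(T)=\prod_{(i,j)\in\mu}
\frac{1-T^2q^{j-1}t^{2-2i}}{1-T^2q^{j}t^{1-2i}}.
$$
The statements about $\E^-$ below are Macdonald's Littlewood identity
\cite[VI.7, Example 4]{Ma}. Those about $Sp(2n)$ were conjectured in \cite{Ra}
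and proved in \cite{RV}.

\begin{thm} \label{RV}
Both $\E^-(P_\lambda)$ and $\langle P_\lambda\rangle_{Sp(2n)}$ vanish unless
$\lambda=\mu^2$ for some $\mu$. Moreover,
$$
\langle P_{\mu^2}\rangle_{Sp(2n)}=\rho_\mu(t^n)\,\E^-(P_{\mu^2}), \qquad
\E^-(P_{\mu^2})=\prod_{(i,j)\in\mu}
\frac{1-q^{\mu_i-j+1}t^{2\mu'_j-2i+1}}{1-q^{\mu_i-j}t^{2\mu'_j-2i+2}}.
$$
\end{thm}

\subsection{Interpolation Polynomials and Koornwinder Averages}

The Koornwinder average in $n$ variables is the normalized torus integral with
density
$$
\prod_i\frac{(z_i^{\pm2};q)_\infty}{\prod_{r=0}^3(t_rz_i^{\pm1};q)_\infty}
\prod_{i<j}\frac{(z_i^{\pm1}z_j^{\pm1};q)_\infty}
{(tz_i^{\pm1}z_j^{\pm1};q)_\infty},
$$
where all choices of signs are multiplied together. The average of a symmetric
Laurent polynomial is the coefficient of $1$ in its expansion in Koornwinder
polynomials. It is rational in the parameters, symmetric in $t_0,\dots,t_3$, and
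unchanged when all six parameters are inverted. For
\begin{equation} \label{Bpar}
(t_0,t_1,t_2,t_3)=(t,-1,\eps,-\eps), \qquad \eps=q^{1/2},
\end{equation}
the density is that of $\langle\,\cdot\,\rangle_{SO(2n+1)}$.

Define alphabets $\Omega(a)$ and $E_\nu(s)$ by
$$
p_m[\Omega(a)]=\frac{a^m-(t/a)^m}{1-t^m}, \qquad
E_\nu(s)=\sum_i\Bigl((q^{\nu_i}-1)t^{1-i}s+(q^{-\nu_i}-1)t^{i-1}s^{-1}\Bigr).
$$

\begin{thm}[\cite{Ok}, {\cite[Sections 5--7]{Ra}}] \label{Rains}
There are symmetric functions $R_\kappa[\,\cdot\,;s]$, with coefficients in
$\Q(q,t)[s^{\pm1}]$, having the following properties.
\begin{enumerate}
\item $R_\kappa-P_\kappa$ is a linear combination of the $P_\nu$ with
$\nu\subsetneq\kappa$.
\item $R_\kappa[E_\nu(s);s]=0$ unless $\kappa\subset\nu$. This determines
$R_\kappa$ among the functions $P_\kappa+(\text{terms of lower degree})$.
\item Let $T=t^n$ and $s=t_0T/t$. The Koornwinder average of
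$R_\kappa\bigl[\sum_i(z_i+z_i^{-1})-\Omega(t_0)-\Omega(1/s);s\bigr]$ equals
$$
K_\kappa=c_\kappa\,s^{-|\kappa|}\prod_{(i,j)\in\kappa}
\frac{(1-Tq^{j-1}t^{1-i})\prod_{r=1}^3(1-st_rq^{j-1}t^{1-i})}
{1-T^2t_0t_1t_2t_3\,q^{j-1}t^{-1-i}},
$$
where $c_\kappa\in\Q(q,t)$ depends on $\kappa$ alone.
\end{enumerate}
\end{thm}

The polynomial averaged in part 3 is Okounkov's interpolation polynomial.
Rains's lifted interpolation polynomial differs from $R_\kappa$ by a translation
of the alphabet. By (\ref{cauchy}), such a translation does not affect part 1.

\section{Superconformal Indices and Their Identities} \label{index}

\subsection{Superconformal Indices}

Let $f,v,\bar v$ be power series in variables $\xi=(\xi_1,\dots,\xi_r)$ with
coefficients in $\Q(t)$. Assume that $f=t$ and $v=\bar v=0$ at $\xi=0$. The
series $f$ describes adjoint matter, and $v,\bar v$ describe fundamental
matter. The indices are
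$$
Z_G(f)=\int_G\Exp[f\chi_G]\,dg, \qquad
Z_N=\int_{U(N)}\Exp[fY\bar Y+vY+\bar v\bar Y]\,dg .
$$
They are power series in $\xi$. Each coefficient is a convergent integral for
$|t|<1$, and we shall see that for $U(N)$ and $Sp(2n)$ it is rational in $t$.
We define $\beta$ by
$$
1-f=(1-t)(1-\beta),
$$
so that $\beta=0$ at $\xi=0$.

The ${\cal N}=4$ theory has $v=\bar v=0$ and
\begin{equation} \label{N4}
1-f=\frac{(1-x_1)(1-x_2)(1-x_3)}{(1-y_1)(1-y_2)}, \qquad x_1x_2x_3=y_1y_2 .
\end{equation}
Here $t=x_1$ and $\xi=(x_2,x_3,y_1,y_2)$. The constraint is homogeneous in
$\xi$, so it can be imposed at the end.

\subsection{The Giant Graviton Expansion and S-Duality}

Put
$$
1-\hat f=\frac{1-\tau}{1-\beta}, \qquad
\hat v=\frac{(t-1)v}{1-f}, \qquad
\hat{\bar v}=\frac{(1-\tau)\bar v}{1-f},
$$
$$
\hat Z_k=\int_{U(k)}\Exp[\hat fY\bar Y+\hat vY+\hat{\bar v}\bar Y]\,dg, \qquad
Z_\infty=\Exp\Bigl[\frac{v\bar v}{1-f}\Bigr]\prod_{m\ge1}\frac1{1-f_m}.
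$$
Since $\hat f=t^{-1}$ at $\xi=0$, the coefficients of $\hat Z_k$ are convergent
integrals for $|t|>1$. They too are rational in $t$, and this defines $\hat Z_k$
for $|t|<1$. The conjecture of \cite{GL} is (\ref{GG-intro}) with these
definitions.

S-duality is the assertion $Z_{SO(2n+1)}(f)=Z_{Sp(2n)}(f)$ for $f$ as in
(\ref{N4}). In the {\em Macdonald limit} $x_3,y_2\to0$, with
$(x_1,x_2,y_1)=(t,u,q)$, we have
\begin{equation} \label{Mac}
1-f=\frac{(1-t)(1-u)}{1-q}, \qquad\text{that is,}\qquad f=(1-\sigma)+u\sigma .
\end{equation}
The further specialization $q=tu$ gives the flavored Schur index.

\subsection{Statement of the Main Results}

Define integral operators on $\Lambda$, the first for $|t|<1$ and the second for
$|t|>1$:
\begin{align*}
(L_NF)[X]&=\int_{U(N)}\Exp[tY\bar Y+(1-t)X\bar Y]\,F[Y]\,dg,\\
(\hat L_kF)[X]&=\int_{U(k)}\Exp[\tau Y\bar Y+(1-\tau)X\bar Y]\,F[X-Y]\,dg .
\end{align*}

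\begin{thm} \label{main-U}
The operators $L_N$ and $\hat L_k$ act on the Hall-Littlewood polynomial
$P_\lambda$ by the scalars
$$
\frac1{(t;t)_{N-\ell(\lambda)}} \qquad\text{and}\qquad
\frac{t^{-k\ell(\lambda)}}{(\tau;\tau)_k}
$$
respectively. If $\hat L_k$ is continued rationally in $t$, then for $0<|t|<1$
and all $N\ge0$
\begin{equation} \label{op-id}
L_N=\frac1{(t;t)_\infty}\sum_{k\ge0}t^{kN}\hat L_k .
\end{equation}
\end{thm}

\begin{cor} \label{GG-cor}
For all $f,v,\bar v$ as above and all $N\ge0$,
$$
Z_N=Z_\infty\sum_{k\ge0}t^{kN}\hat Z_k .
$$
The coefficient of each monomial in $\xi$ converges as a Laurent series in $t$,
and converges absolutely for $0<|t|<1$ away from its poles.
\end{cor}

For the symplectic group put
$1-\check f=(1-\tau)(1-\beta_1)/(1-\beta_2)$, and let $Z_{Sp(\infty)}(f)$ be the
$t$-adic limit of $Z_{Sp(2n)}(f)$.

\begin{thm} \label{main-Sp}
With the same continuation in $t$ and the same mode of convergence,
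$$
Z_{Sp(2n)}(f)=Z_{Sp(\infty)}(f)\sum_{k\ge0}t^{2kn}\int_{Sp(2k)}
\exp\sum_{m\ge1}\frac{\hat f_m(\Tr g^m)^2+\check f_m\Tr g^{2m}}{2m}\,dg .
$$
\end{thm}

For the orthogonal group we return to general $q$.

\begin{thm} \label{main-SO}
For every partition $\mu$ and every $n\ge0$,
$$
\langle P_{\mu^2}\rangle_{SO(2n+1)}=\rho_\mu(t^n)\,\E^+(P_{\mu^2}).
$$
\end{thm}

The factor $\rho_\mu(t^n)$ is the same as in Theorem \ref{RV}. This gives an
operator version of S-duality.

\begin{cor} \label{S-cor}
For every diagonal operator $D$, the identity
$$
\langle D\Phi^-\rangle_{SO(2n+1)}=\langle D\Phi^+\rangle_{Sp(2n)}
$$
holds in each degree. In particular, for $f$ as in (\ref{Mac}) and every $n$,
$$
Z_{SO(2n+1)}(f)=Z_{Sp(2n)}(f)
=C_{Sp(2n)}\sum_\mu u^{|\mu|}\,b_{\mu^2}\,
\E^+(P_{\mu^2})\,\E^-(P_{\mu^2})\,\rho_\mu(t^n).
$$
\end{cor}

\begin{rem}
These results leave three questions open: S-duality for the four-parameter
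function (\ref{N4}), the analogue of Theorem \ref{main-Sp} for orthogonal
groups, and the multiple-sum expansions of \cite{AI}.
\end{rem}

\subsection{Example: The First Order}

Let $v=\bar v=0$, and keep only terms of first order in $\xi$. By (\ref{HL}),
applied with $t$ and with $\tau$,
$$
Z_N=\frac{1+\beta(1-t^N)}{(t;t)_N}, \qquad
\hat Z_k=\frac1{(\tau;\tau)_k}-\frac\beta{(\tau;\tau)_{k-1}}, \qquad
Z_\infty=\frac{1+\beta}{(t;t)_\infty}.
$$
Corollary \ref{GG-cor} then reduces to Euler's identity
\begin{equation} \label{euler}
\sum_{k\ge0}\frac{t^{kM}}{(\tau;\tau)_k}=(t^{M+1};t)_\infty
=\frac{(t;t)_\infty}{(t;t)_M}, \qquad M\in\mathbb Z,\ 0<|t|<1 .
\end{equation}

For $\mu=(1)$ one finds $\E^+(P_{(1,1)})=(t-q)/(1-t^2)$. Hence both indices in
Corollary \ref{S-cor} begin with
$$
C_{Sp(2n)}\Bigl(1+u\,\frac{(t-q)(1-t^{2n})}{(1-q)(1+t)(1-qt^{2n-1})}
+\dots\Bigr).
$$

\section{Proofs of the Main Results} \label{proofs}

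\subsection{Preliminary Lemmas}

\begin{lem} \label{power}
Let $q=0$, $|t|>1$ and $Y=z_1+\dots+z_k$. Then
$$
(\eta^kF)[X]=\oint\prod_{i<j}\frac{1-z_i/z_j}{1-\tau z_i/z_j}\;
\Exp[(1-\tau)X\bar Y]\,F[X-Y].
$$
\end{lem}

\begin{proof}
Apply $\eta$ with the variables $z_k,\dots,z_1$ in turn. For $i<j$, the shift
$X\mapsto X-z_i$ multiplies $\Exp[(1-\tau)X/z_j]$ by
$$
\Exp[-(1-\tau)z_i/z_j]=\frac{1-z_i/z_j}{1-\tau z_i/z_j}.
$$
This series in $z_i/z_j$ converges on the unit torus.
\end{proof}

\begin{lem} \label{trace}
Let $A,B,C$ be alphabets such that $p_m[B]$ and $p_m[C]$ are of order at least
$m$ in $\xi$. The trace of the operator $F\mapsto\Exp[AX]\,F[BX+C]$ converges as
a power series in $\xi$ and equals
$$
\Exp\Bigl[\frac{AC}{1-B}\Bigr]\prod_{m\ge1}\frac1{1-p_m[B]}.
$$
\end{lem}

\begin{proof}
Symmetric functions of degree $d$ contribute terms of order at least $d$, which
gives convergence. The operator is a tensor product over the variables $p_m$.
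On polynomials in one variable $p$, the operator
$F(p)\mapsto e^{ap}F(bp+c)$ has trace
$$
\sum_{j\ge i\ge0}\binom ji\frac{(ac)^i\,b^{j-i}}{i!}
=\frac1{1-b}\exp\frac{ac}{1-b}. \qedhere
$$
\end{proof}

An alphabet has {\em type} $(N|M)$ if its power sums are
$$
\sum_{k=1}^Nz_k^m+\frac{q^m-1}{1-t^m}\sum_{l=1}^Mw_l^m .
$$
The next lemma is known \cite{SVe}; we include the short proof.

\begin{lem} \label{hook}
If $(N+1,M+1)\in\lambda$, then $P_\lambda$ vanishes on alphabets of type
$(N|M)$. The remaining $P_\lambda$ give linearly independent polynomials in $z$
and $w$.
\end{lem}

\begin{proof}
By (\ref{cauchy}) and the duality of \cite[VI.5, VI.7]{Ma}, the value of
$P_\lambda$ is
$$
\sum_\nu\pm P_\nu(z;q,t)\,Q_{\lambda'/\nu'}(w;t,q).
$$
A nonzero term needs $\ell(\nu)\le N$, and each row of $\lambda/\nu$ must have
at most $M$ boxes. This is impossible if $(N+1,M+1)\in\lambda$. Otherwise the
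lexicographically leading monomial is
$\prod_kz_k^{\lambda_k}\prod_lw_l^{\max(\lambda'_l-N,0)}$, and it determines
$\lambda$.
\end{proof}

\subsection{The Case of Unitary Groups}

In this subsection and the next, $P_\lambda$, $\eta$ and $\E^-$ are taken at
$q=0$. This is unrelated to the fugacities, all of which remain present in $f$.

\begin{proof}[Proof of Theorem \ref{main-U}]
Expand $\Exp[(1-t)X\bar Y]$ by (\ref{cauchy}). The orthogonality relation in
(\ref{HL}) then gives the eigenvalues of $L_N$. By Lemma \ref{power} and
(\ref{sym}),
$$
\hat L_k=\frac{\eta^k}{(\tau;\tau)_k},
$$
so the eigenvalues of $\hat L_k$ also follow from (\ref{HL}). On $P_\lambda$,
identity (\ref{op-id}) is (\ref{euler}) with $M=N-\ell(\lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{GG-cor}]
Put $w=\bar v/(1-t)$ and
$$
(SF)[X]=\Exp[vX]\,F[\beta X+w].
$$
The operator $L_NS$ is the integral over $U(N)$ of the operators
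$$
F\mapsto\Exp[tY\bar Y+vY]\,\Exp[(1-t)X\bar Y]\,F[\beta Y+w].
$$
Lemma \ref{trace}, with $B=0$, gives
$$
\Tr(L_NS)=\int_{U(N)}\Exp\bigl[tY\bar Y+vY+(1-t)\bar Y(\beta Y+w)\bigr]\,dg
=Z_N .
$$

For $|t|>1$, the operator $\hat L_kS$ is the integral over $U(k)$ of
$$
F\mapsto\Exp[\tau Y\bar Y-vY]\,\Exp\bigl[((1-\tau)\bar Y+v)X\bigr]\,
F[\beta X+w-\beta Y].
$$
We apply Lemma \ref{trace} again and use
$$
\tau Y\bar Y-vY+\frac{((1-\tau)\bar Y+v)(w-\beta Y)}{1-\beta}
=\hat fY\bar Y+\hat vY+\hat{\bar v}\bar Y+\frac{v\bar v}{1-f}.
$$
The result is
$$
\Tr(\hat L_kS)=\hat Z_k\,\Exp\Bigl[\frac{v\bar v}{1-f}\Bigr]
\prod_{m\ge1}\frac1{1-\beta_m}.
$$

Now compute the same traces in the basis $P_\lambda$. The diagonal entries of
$S$ have coefficients in $\Q(t)$, and only finitely many $\lambda$ contribute to
a given monomial in $\xi$. Hence the coefficients of $Z_N$ and $\hat Z_k$ are
rational in $t$, and the last formula persists for $|t|<1$. Multiply
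(\ref{op-id}) by $S$ and take the trace. Since
$(t;t)_\infty\prod_m(1-\beta_m)=\prod_m(1-f_m)$, this gives the expansion. Each
of its coefficients is a finite combination of the series (\ref{euler}), which
proves the convergence statements.
\end{proof}

\subsection{The Case of Symplectic Groups}

\begin{proof}[Proof of Theorem \ref{main-Sp}]
At $q=0$ we have $C_{Sp(2n)}=1/(t^2;t^2)_n$ and
$\rho_\mu(t^n)=(t^2;t^2)_n/(t^2;t^2)_{n-\ell(\mu)}$. Use Theorem \ref{RV}, the
identity (\ref{euler}) with $t^2$ in place of $t$, and
$\eta P_{\mu^2}=t^{-2\ell(\mu)}P_{\mu^2}$. For every $F\in\Lambda$ we obtain
\begin{equation} \label{Sp1}
\int_{Sp(2n)}\Exp[tS^2Y]\,F[Y]\,dg
=\frac1{(t^2;t^2)_\infty}\sum_{k\ge0}t^{2kn}\,
\frac{\E^-(\eta^kF)}{(\tau^2;\tau^2)_k}.
\end{equation}

Each term on the right is rational in $t$, and we evaluate it for $|t|>1$.
Insert Lemma \ref{power} and apply (\ref{shift}) with $A=-\tau\bar Y$. Here
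$$
\Phi^-[-\tau\bar Y]=\Exp[-(1-\tau)\tau S^2\bar Y].
$$
Rescaling all $z_i$ by $\tau^{1/2}$ does not change the constant term, so
$$
\E^-(\eta^kF)=\oint\prod_{i<j}\frac{1-z_i/z_j}{1-\tau z_i/z_j}
\prod_{i\le j}\frac{1-z_i^{-1}z_j^{-1}}{1-\tau z_i^{-1}z_j^{-1}}\;
\E^-F\Bigl[X-\tau^{1/2}\sum_i(z_i+z_i^{-1})\Bigr].
$$
The products run over a system of positive roots of $Sp(2k)$. By (\ref{sym}),
\begin{equation} \label{Sp2}
\frac{\E^-(\eta^kF)}{(\tau^2;\tau^2)_k}
=\int_{Sp(2k)}\Exp[\tau S^2Y]\;\E^-F[X-\tau^{1/2}Y]\,dg .
\end{equation}

Take $F[X]=\Exp[(1-t)\beta S^2X]$, a power series in $\xi$ with coefficients in
$\Lambda$. The left side of (\ref{Sp1}) becomes $Z_{Sp(2n)}(f)$, and letting
$n\to\infty$ gives $Z_{Sp(\infty)}(f)=\E^-F/(t^2;t^2)_\infty$. Completing the
square in each $p_m$, we find for any alphabet $V$ that
$$
\frac{\E^-F[X-V]}{\E^-F}=\exp\sum_{m\ge1}\frac{1-t^m}{2m}
\Bigl(\frac{\beta_m}{1-\beta_m}\,p_m[V]^2
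+\frac{\beta_{2m}-\beta_m}{1-\beta_{2m}}\,p_{2m}[V]\Bigr).
$$
Put $V=\tau^{1/2}Y$ and use $(1-t^m)\tau^m=-(1-\tau^m)$. After multiplication by
$\Exp[\tau S^2Y]$, the coefficients of $p_m[Y]^2/2m$ and $p_{2m}[Y]/2m$ in the
exponent become $\hat f_m$ and $\check f_m$. Substituting into (\ref{Sp2}) and
(\ref{Sp1}) proves the theorem.
\end{proof}

\subsection{The Case of Odd Orthogonal Groups}

Now $q$ and $t$ are generic. The left side of Theorem \ref{main-SO} is a
rational function of $T=t^n$. We determine it from its poles, its values at $0$
and $\infty$, and its zeros.

Let $\theta=(T;t_0,t_1,t_2,t_3)$ and $s=t_0T/t$. For $F\in\Lambda$ write
$$
F[1+\Omega(t_0)+\Omega(1/s)+X]=\sum_\kappa a_\kappa R_\kappa[X;s],
\qquad {\cal E}_\theta(F)=\sum_\kappa a_\kappa K_\kappa .
$$
The $a_\kappa$ are Laurent polynomials in $T$ and $t_0$. If $F=P_\lambda$, they
vanish unless $\kappa\subset\lambda$, by (\ref{cauchy}) and part 1 of Theorem
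\ref{Rains}. For $T=t^n$, the number ${\cal E}_\theta(F)$ is the Koornwinder
average of $F[1+\sum_i(z_i+z_i^{-1})]$. Since this holds for all $n$, the
rational function ${\cal E}_\theta(F)$ is symmetric in $t_0,\dots,t_3$.

Fix $\mu$, and let $e(T)$ be the value of ${\cal E}_\theta(P_{\mu^2})$ at the
parameters (\ref{Bpar}). Thus $e(t^n)=\langle P_{\mu^2}\rangle_{SO(2n+1)}$.

\begin{lem} \label{poles}
There is a polynomial $N$ of degree at most $|\mu|$ such that
$$
e(T)=\frac{N(T^2)}{\prod_{(i,j)\in\mu}(1-T^2q^jt^{1-2i})},
\qquad N(0)=\E^+(P_{\mu^2}).
$$
\end{lem}

\begin{proof}
At the parameters (\ref{Bpar}) we have $s=T$ and
$$
K_\kappa=c_\kappa T^{-|\kappa|}\prod_{(i,j)\in\kappa}
\frac{(1-T^2q^{2j-2}t^{2-2i})(1-T^2q^{2j-1}t^{2-2i})}{1-T^2q^jt^{-i}}.
$$
If $(2k,j)\in\kappa$, then $(k+1,\lfloor j/2\rfloor+1)\in\kappa$. The
denominator of the first box cancels a numerator factor of the second, and
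different boxes use different factors. Only denominators from odd rows remain.
Since $\kappa\subset\mu^2$, the function $e(T)$ is a Laurent polynomial divided
by the stated product.

Next, $e$ is even. Indeed, $1+\Omega(t)=0$, and replacing $T$ by $-T$ multiplies
the $m$-th power sums of $\Omega(1/T)$ and $E_\nu(T)$ by $(-1)^m$. The
uniqueness in Theorem \ref{Rains} and the evenness of $|\mu^2|$ show that
$a_\kappa$ is multiplied by $(-1)^{|\kappa|}$. So is $K_\kappa$.

For $|\lambda|\le2n$, the Haar integral of the Schur function $s_\lambda$ over
$SO(2n+1)$ is $1$ if all parts of $\lambda$ are even, and $0$ otherwise. The sum
of the $s_\lambda$ with even parts is $\Exp[S^2A]$. Thus, in degrees up to $2n$,
Haar integration is the Gaussian expectation with density $\Exp[-\wedge^2\!X]$.
The terms of order $k$ in $(q,t)$ of the weight $\Exp[(1-\sigma)\wedge^2\!X]$
have degree at most $2k$. Therefore $\langle F\rangle_{SO(2n+1)}\to\E^+(F)$ as
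power series in $q,t$, for $F$ with rational coefficients. Put $q=ct$ and work
in $\Q(c)((t))$. There $t^n\to0$ and $e(t^n)\to\E^+(P_{\mu^2})$. So $e$ is
regular at $T=0$ and takes this value there.

Finally, $P_{\mu^2}$ and the Koornwinder averages are unchanged by inversion of
all parameters. Hence $e$ is invariant under
$(q,t,T)\mapsto(q^{-1},t^{-1},T^{-1})$, and so it is regular at infinity.
\end{proof}

\begin{lem} \label{support}
Let $c,d\ge0$ be integers, let $Tt_0t_1=t^{c+1}q^{-d}$, and let $t_2t_3$ be
generic. Suppose that $F$ vanishes on every alphabet
$1+\Omega(t_0)+\Omega(t_1)+H$ with $H$ of type $(2c|2d)$. Then
${\cal E}_\theta(F)=0$.
\end{lem}

\begin{proof}
We have $st_1=t^cq^{-d}$, so $K_\kappa=0$ whenever $(c+1,d+1)\in\kappa$. Call a
partition {\em small} if it does not contain this box. It suffices to prove that
$a_\kappa=0$ for small $\kappa$.

Let $H(z,w)$ be the alphabet of type $(2c|2d)$ with the variables $z_k^{\pm1}$,
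$k\le c$, of the first kind, and $w_l$, $t/(qw_l)$, $l\le d$, of the second
kind. Put
$$
X(z,w)=H(z,w)+\Omega(t_1)-\Omega(1/s).
$$
For small $\nu$, sum the definition of $E_\nu(s)$ by rows in the first $c$ rows
and by columns below them. This gives $E_\nu(s)=X(z,w)$ at
$$
z_k=sq^{\nu_k}t^{1-k}, \qquad w_l=sq^{l-1}t^{1-\max(c,\nu'_l)} .
$$
These points are Zariski dense. By part 2 of Theorem \ref{Rains}, the Laurent
polynomial $R_\kappa[X(z,w);s]$ therefore vanishes identically if $\kappa$ is
not small. The hypothesis on $F$ now reads
$$
\sum_{\kappa\text{ small}}a_\kappa R_\kappa[X(z,w);s]=0 .
$$
The part of $R_\kappa[X(z,w);s]$ of top degree in $(z,w)$ is the value of
$P_\kappa$ on the alphabet of type $(c|d)$ with variables $z,w$. These
polynomials are linearly independent by Lemma \ref{hook}. So all $a_\kappa$ in
the sum vanish.
\end{proof}

\begin{lem} \label{zeros}
If $(i,j)\in\mu$, then $N(q^{1-j}t^{2i-2})=0$.
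\end{lem}

\begin{proof}
Put $F=P_{\mu^2}$. Since $(2i,j)\in\mu^2$, Lemma \ref{hook} shows that $F$
vanishes on all alphabets of type $(2i-1|j-1)$. Direct computation of power sums
gives the following:
\begin{itemize}
\item $1+\Omega(t)=0$;
\item $\Omega(-1)$ has type $(1|0)$;
\item $\Omega(\pm\eps)$ has type $(1|1)$.
\end{itemize}
We reorder the parameters (\ref{Bpar}) and choose a point $\theta^*$ and an
integer $d'$ as in the table.
$$
\begin{array}{c|c|c|c|c}
j & T^* & (t_0,t_1) & (t_2,t_3) & d'\\ \hline
2d+1 & -t^{i-1}q^{-d} & (t,-1) & (\eps,-\eps) & d-1\\
2d+2 & t^{i-1}q^{-d}\eps^{-1} & (t,\eps) & (-1,-\eps) & d
\end{array}
$$
In both cases $(T^*)^2=q^{1-j}t^{2i-2}$. This is not a zero of the denominator
in Lemma \ref{poles}, so we must show that $e(T^*)=0$. The functions
$$
x=1-Tt_0t_1t^{-i}q^d, \qquad y=1-Tt_2t_3t^{1-i}q^{d'}
$$
both vanish at $\theta^*$.

Let $\Gamma_1$ be the line through $\theta^*$ on which only $t_2$ varies. On it
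$x=0$. Apply Lemma \ref{support} with $c=i-1$. In both rows of the table the
alphabets in its hypothesis have type $(2i-1|j-1)$. Hence
${\cal E}_\theta(F)=0$ on $\Gamma_1$.

At $\theta^*$ the denominator of a box $(i',j')$ in $K_\kappa$ is
$1-(T^*)^2q^{j'}t^{-i'}$. It vanishes only for $(i',j')=(2i-2,j-1)$. If $i=1$ or
$j=1$, there is no such box. Then ${\cal E}_\theta(F)$ is regular at
$\theta^*$, and $e(T^*)=0$ follows.

Suppose that $i,j\ge2$. Since $d+d'=j-2$, the denominator of the box
$(2i-2,j-1)$ is $1-(1-x)(1-y)$. A partition containing this box also contains
$(i,d+1)$, which contributes the factor $x$ to the numerator of $K_\kappa$.
Therefore
$$
{\cal E}_\theta(F)=U+\frac{x}{x+y-xy}\,V,
$$
where $U$ and $V$ are regular at $\theta^*$. Restriction to $\Gamma_1$ gives
$U(\theta^*)=0$.

Let $\Gamma_2$ be the line through $\theta^*$ on which only $t_1$ varies. On it
$y=0$, so ${\cal E}_\theta(F)=U+V$. By the symmetry of ${\cal E}_\theta$, we may
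apply Lemma \ref{support} with the pairs $(t_0,t_1)$ and $(t_2,t_3)$ exchanged,
and with $(c,d)$ replaced by $(i-2,d')$. The alphabet
$1+\Omega(t_2)+\Omega(t_3)$ has type $(3|2)$ in the first row of the table and
$(3|1)$ in the second. So the total type is again $(2i-1|j-1)$, and
${\cal E}_\theta(F)=0$ on $\Gamma_2$. Thus $V(\theta^*)=0$ as well.

The function $e$ is the restriction of ${\cal E}_\theta(F)$ to the line on which
only $T$ varies. There $x=y$, and $x/(x+y-xy)\to\frac12$ as $T\to T^*$. Hence
$e(T^*)=U(\theta^*)+\frac12V(\theta^*)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-SO}]
Lemma \ref{zeros} gives $|\mu|$ distinct zeros of the polynomial $N$. By Lemma
\ref{poles},
$$
N(T^2)=\E^+(P_{\mu^2})\prod_{(i,j)\in\mu}(1-T^2q^{j-1}t^{2-2i}).
$$
It remains to put $T=t^n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{S-cor}]
Let $DP_\lambda=\delta_\lambda P_\lambda$, and expand $\Phi^\pm$ by (\ref{Phi}).
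By Theorem \ref{RV}, only the partitions $\lambda=\mu^2$ contribute to either
side. On the orthogonal side this is because $\E^-(P_\lambda)$ vanishes for all
other $\lambda$. On the symplectic side it is because
$\langle P_\lambda\rangle_{Sp(2n)}$ does. By Theorems \ref{main-SO} and
\ref{RV}, both sides equal
$$
\sum_\mu\delta_{\mu^2}\,b_{\mu^2}\,\E^+(P_{\mu^2})\,\E^-(P_{\mu^2})\,
\rho_\mu(t^n).
$$
For $\delta_\lambda=u^{|\lambda|/2}$ the two averages are
$\langle\Exp[u\sigma\chi_G]\rangle_G=Z_G(f)/C_G$, with $f$ as in (\ref{Mac}).
The constants $C_G$ agree by (\ref{CT}).
\end{proof}

\end{document}
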